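# A short proof that every morphism is recognizable for aperiodic points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Béal, Perrin and Restivo proved that every morphism $\sigma\colon A^*\to A^*$, erasing or not, is recognizable on its shift $X(\sigma)$ for aperiodic points. This contains Mossé's theorem. We give a short proof from first principles. Among the connected labelled graphs that read all long words of the language of $\sigma$, take one that minimizes the number of edges minus the number of vertices. Applying $\sigma$ to it gives another minimizer. An aperiodic point with two representations would label two paths in this new graph. A dimension count shows that gluing these paths removes more edges than vertices, which is a contradiction.

## 1. The theorem

Alphabets are finite and nonempty, $\varepsilon$ is the empty word, and $S$ is the shift, $(Sy)_i=y_{i+1}$. A bi-infinite word $y$ is *aperiodic* if $S^ny\ne y$ for all $n\ge1$.

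Let $\sigma\colon A^*\to B^*$ be a morphism. For $x\in A^{\mathbb Z}$ put
$$\sigma(x)=\cdots\sigma(x_{-2})\sigma(x_{-1})\cdot\sigma(x_0)\sigma(x_1)\cdots ,$$
where position $0$ follows the central dot. Since $\sigma$ may erase letters, $\sigma(x)$ need not be bi-infinite. A *centered representation* of $y\in B^{\mathbb Z}$ is a pair $(x,k)$ such that $\sigma(x)$ is bi-infinite and
$$y=S^k\sigma(x),\qquad 0\le k<|\sigma(x_0)|.$$
The representation is *in* $X$ if $x\in X$.

When $B=A$, let $\mathcal L(\sigma)$ be the set of factors of the words $\sigma^n(a)$, for $n\ge0$ and $a\in A$. Let $X(\sigma)$ be the set of $x\in A^{\mathbb Z}$ all of whose factors lie in $\mathcal L(\sigma)$.

**Theorem 1** (Béal–Perrin–Restivo [1]). *Let $\sigma\colon A^*\to A^*$ be any morphism. Every aperiodic $y\in A^{\mathbb Z}$ has at most one centered representation in $X(\sigma)$.*

This is the meaning of "$\sigma$ is recognizable on $X(\sigma)$ for aperiodic points". The whole proof is in Section 3. Section 4 proves the companion existence statement, so that every aperiodic point of $X(\sigma)$ has exactly one centered representation in $X(\sigma)$.

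## 2. Earlier proofs, and what is new

Mossé [9, 10] proved the theorem for primitive morphisms whose shift has no periodic point. Bezuglyi, Kwiatkowski and Medynets [4] removed primitivity, for non-erasing morphisms. Berthé, Steiner, Thuswaldner and Yassawi [3] treated all non-erasing morphisms, and [1] settled the general case. Related results are in [5], for sequences of non-erasing morphisms, and in [12], for Euclidean patterns with an expansive inflation.

The simplest previous proof of Theorem 1 that I know of is due to Béal, Perrin, Restivo and Steiner [2]. Like [1], it uses the *elementary* morphisms of Ehrenfeucht and Rozenberg [6], those that do not factor through a smaller alphabet. It has two layers.

1. It quotes the bi-infinite defect theorem of Karhumäki, Maňuch and Plandowski [7]: an elementary morphism is recognizable on the full shift for aperiodic points. This is where most of the work lies. The proof in [1, §4] treats left-marked morphisms separately and proves a decomposition theorem of Linna [8] by induction. It then combines these in a second induction, using a length inequality and closure under composition.
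2. It shows that a failure of recognizability passes to compositions, with a separate case for erasure. It then builds a chain of factorizations through smaller and smaller alphabets.

**What is new** is a proof that replaces both layers and quotes no result on words, codes or substitutions. It uses only König's lemma, basic facts about trees, and the fact that a linear surjection between spaces of the same finite dimension is bijective. It never passes to a power of $\sigma$, factors a morphism, or considers growth of letters. The proof of uniqueness does not need the existence of representations.

The plan of making an ambiguity lower a rank comes from the defect theorems and from [1, 2]. Identifying equally labelled edges while tracking the rank of a graph is familiar from Stallings' foldings [11]. The two new steps are to minimize over *all labelled graphs*, instead of over alphabets, and to obtain the drop in rank by the dimension count in Lemma 2. The first step makes the second possible. The theorem of [7] has to produce a smaller set of words, whereas we need only a graph of smaller rank, and the obvious quotient is one.

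## 3. The proof

A *graph* is a finite nonempty directed graph $G=(V,E)$, connected when directions are ignored, in which each edge is labelled by one letter. Loops and parallel edges are allowed. Its *rank* is
$$\operatorname{rk}G=|E|-|V|+1,$$
which is nonnegative by connectedness.

Paths are directed and may repeat vertices and edges. A bi-infinite path is indexed by $\mathbb Z$, and two such paths are distinct if they differ at some index. The graph *reads* a finite or bi-infinite word if that word labels a path. It *carries* a language $L$ if it reads all but finitely many words of $L$. In that case, by König's lemma, it reads every bi-infinite word whose factors all lie in $L$.

### Gluing two paths

**Lemma 2.** *If an aperiodic word $y$ labels two distinct bi-infinite paths of $G$, then some graph of smaller rank reads every word that $G$ reads.*

*Proof.* Let the paths have edges $e_i\colon u_i\to u_{i+1}$ and $f_i\colon v_i\to v_{i+1}$, both labelled $y_i$. Form the quotient $G'$ of $G$ by the equivalence relations generated by $e_i\sim f_i$ and $u_i\sim v_i$, for $i\in\mathbb Z$. Equivalent edges have equal labels, equivalent sources and equivalent targets. So $G'$ is a graph, and it reads every word that $G$ reads.

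In the real vector spaces with bases $E$ and $V$, put
$$d_i=e_i-f_i,\qquad D=\operatorname{span}\{d_i : i\in\mathbb Z\},\qquad W=\operatorname{span}\{u_i-v_i : i\in\mathbb Z\}.$$
A linear form vanishes on $D$ exactly when it is constant on each class of edges. Hence $G'$ has $|E|-\dim D$ edges. Likewise it has $|V|-\dim W$ vertices, so
$$\operatorname{rk}G-\operatorname{rk}G'=\dim D-\dim W .$$
Extend the source and target maps $s,t\colon E\to V$ linearly. Then
$$t(d_i)=u_{i+1}-v_{i+1}=s(d_{i+1}),$$
so both $s$ and $t$ map $D$ onto $W$.

Suppose that the rank does not drop. Then $\dim D\le\dim W$, so $s,t\colon D\to W$ are bijective. Thus $T=s^{-1}t$ is a linear automorphism of $D$, and
$$d_i=T^id_0\qquad\text{for all } i\in\mathbb Z .$$
The sequence $(d_i)$ takes finitely many values, so it is periodic. Some $d_i$ is nonzero because the paths differ, so every $d_i$ is nonzero. But a nonzero vector $e_i-f_i$ determines $e_i$, and hence its label $y_i$. So $y$ is periodic, a contradiction. ∎

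### Applying a morphism to a graph

Let $\sigma\colon A^*\to B^*$ be a morphism and $G$ a graph with labels in $A$. Call an edge *erased* if $\sigma$ maps its label to $\varepsilon$. Build a graph $\sigma G$ as follows.

* Contract each erased edge: delete it and identify its two ends.
* Subdivide each other edge $e$, with label $a$, into a path of edges $(e,0),\dots,(e,|\sigma(a)|-1)$ spelling $\sigma(a)$.

If $G$ reads a finite word $u$, then $\sigma G$ reads $\sigma(u)$ and all its factors.

**Lemma 3.** *We have $\operatorname{rk}\sigma G\le\operatorname{rk}G$. If equality holds, then:*

(i) *$\sigma(x)$ is bi-infinite for every $x\in A^{\mathbb Z}$ read by $G$;*

(ii) *if $y$ has distinct centered representations $(x,k)$ and $(x',k')$ with $x,x'$ read by $G$, then $y$ labels two distinct paths of $\sigma G$.*

*Proof.* Subdivision preserves the rank. Contract the erased edges one at a time. Contracting a loop lowers the rank by one, and contracting any other edge preserves it. This proves the inequality.

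Now assume equality. If the erased edges contained a cycle, with directions ignored, the last of its edges to be contracted would by then be a loop. So the erased edges form a forest. Consequently a directed path of erased edges has length less than $|V|$ and is determined by its two ends. The bound on the length gives (i).

For (ii), choose a path $(p_i)$ of $G$ labelled $x$. Its image in $\sigma G$, indexed so that edge number $0$ is $(p_0,k)$, is a path $q$ labelled $y$. From $q$ we read off $k$, the edge $p_0$, and the successive non-erased edges of $(p_i)$ on each side of $p_0$. The path of erased edges between two successive ones is determined by its ends in $G$. So $q$ determines $k$ and $(p_i)$, and hence $(x,k)$. Distinct representations therefore give distinct paths. ∎

### Proof of Theorem 1

Write $L=\mathcal L(\sigma)$. The graph with one vertex and one loop for each letter carries $L$. Choose a graph $G$ of least rank among those that carry $L$.

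Then $\sigma G$ also carries $L$. Indeed, every $w\in L$ of length at least $2$ is a factor of some $\sigma^n(a)$ with $n\ge1$, and so of $\sigma(u)$ for some $u\in L$. If $G$ reads $u$, then $\sigma G$ reads $w$. The finitely many $u\in L$ that $G$ does not read account for only finitely many $w$.

By Lemma 3 and minimality, $\operatorname{rk}\sigma G=\operatorname{rk}G$.

Suppose that an aperiodic $y$ has two centered representations in $X(\sigma)$. Since $G$ reads every point of $X(\sigma)$, Lemma 3(ii) shows that $y$ labels two distinct paths of $\sigma G$. Lemma 2 then gives a graph that carries $L$ and has rank less than $\operatorname{rk}G$. This contradicts the choice of $G$. ∎

## 4. Existence of representations

The following statement is also proved in [1, 2]. For non-erasing morphisms it is a standard compactness argument [3, 4]. Lemma 3(i) supplies the one extra fact needed in general.

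**Proposition 4.** *For any morphism $\sigma\colon A^*\to A^*$, every $y\in X(\sigma)$ has a centered representation in $X(\sigma)$.*

*Proof.* For each $n\ge1$, the word $y_{-n}\cdots y_n$ occurs in the image under $\sigma$ of a word of $\mathcal L(\sigma)$. Write that word as $v_na_nw_n$, where $a_n$ is the letter whose image contains the central letter $y_0$ of the occurrence. Let $k_n$ be the position of $y_0$ in that image, so $0\le k_n<|\sigma(a_n)|$.

Images of letters have bounded length, so $|v_n|$ and $|w_n|$ tend to infinity. Along a subsequence, $k_n$ is a constant $k$, and the words $v_na_nw_n$, with $a_n$ at position $0$, converge letter by letter to some $x\in A^{\mathbb Z}$. Then $x\in X(\sigma)$ and $0\le k<|\sigma(x_0)|$.

By Lemma 3(i), applied to the graph $G$ chosen above, $\sigma(x)$ is bi-infinite. For each $m$, taking $n$ large in the subsequence shows that $S^k\sigma(x)$ agrees with $y$ on the positions occupied by $\sigma(x_{-m}\cdots x_m)$. These positions exhaust $\mathbb Z$, so $y=S^k\sigma(x)$. ∎

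## 5. Sequences of morphisms

The proof in [2] also covers $S$-adic shifts. So does ours, with the same bounds. This section is not needed for Theorem 1.

Let $\sigma_n\colon A_{n+1}^*\to A_n^*$, for $n\ge0$, be arbitrary morphisms. Let $L_n$ be the set of factors of the words $\sigma_n\circ\cdots\circ\sigma_{m-1}(a)$, for $m\ge n$ and $a\in A_m$. Let $X_n$ be the set of bi-infinite words whose factors all lie in $L_n$.

Call level $n$ *recognizable* if every aperiodic word has at most one centered $\sigma_n$-representation in $X_{n+1}$. Call it *representable* if every point of $X_n$ has at least one.

**Theorem 5** (Béal–Perrin–Restivo–Steiner [2]). *Suppose that $r=\liminf_n|A_n|$ is finite. Then at most $\max(r-2,0)$ levels are not recognizable, and at most $r-1$ levels are not representable.*

*Proof.* Let $r_n$ be the least rank of a graph carrying $L_n$, so $r_n\le|A_n|$. Let $G$ carry $L_{n+1}$ and have rank $r_{n+1}$. Every word of $L_n$ of length at least $2$ is a factor of a word of $\sigma_n(L_{n+1})$. So, as before, $\sigma_nG$ carries $L_n$, and
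$$r_n\le\operatorname{rk}\sigma_nG\le\operatorname{rk}G=r_{n+1}.$$
Thus $(r_n)$ is nondecreasing and bounded by $r$.

Suppose that $r_n=r_{n+1}$. Then equality holds in Lemma 3, and $\sigma_nG$ has least rank among the graphs carrying $L_n$. By Lemmas 3(ii) and 2, level $n$ is recognizable. The proof of Proposition 4, with $y\in X_n$ and preimages taken in $L_{n+1}$, shows that it is representable. So a failure of either property at level $n$ forces $r_n<r_{n+1}$.

If level $n$ is not representable, then $X_n$ is nonempty. A graph of rank $0$ is a tree and has no bi-infinite path, so $1\le r_n<r_{n+1}\le r$. This happens for at most $r-1$ values of $n$.

If level $n$ is not recognizable, then $X_n$ contains an aperiodic word $y$, because $\sigma_n(L_{n+1})\subseteq L_n$. In a graph of rank $r_n$ carrying $L_n$, let $H$ be the subgraph traced by a path labelled $y$. Being a connected subgraph, $H$ has rank at most $r_n$. Every vertex of $H$ has an incoming and an outgoing edge. If $H$ had no more edges than vertices, it would be a single directed cycle, and $y$ would be periodic. Hence $2\le r_n<r_{n+1}\le r$. This happens for at most $\max(r-2,0)$ values of $n$. ∎

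## References

[1] M.-P. Béal, D. Perrin, A. Restivo, Recognizability of morphisms, *Ergodic Theory Dynam. Systems* 43 (2023), 3578–3602. arXiv:2110.10267.

[2] M.-P. Béal, D. Perrin, A. Restivo, W. Steiner, Recognizability in $S$-adic shifts. arXiv:2302.06258.

[3] V. Berthé, W. Steiner, J. M. Thuswaldner, R. Yassawi, Recognizability for sequences of morphisms, *Ergodic Theory Dynam. Systems* 39 (2019), 2896–2931.

[4] S. Bezuglyi, J. Kwiatkowski, K. Medynets, Aperiodic substitution systems and their Bratteli diagrams, *Ergodic Theory Dynam. Systems* 29 (2009), 37–72.

[5] S. Donoso, F. Durand, A. Maass, S. Petite, Interplay between finite topological rank minimal Cantor systems, $\mathcal S$-adic subshifts and their complexity. arXiv:2003.06328.

[6] A. Ehrenfeucht, G. Rozenberg, Elementary homomorphisms and a solution of the D0L sequence equivalence problem, *Theoret. Comput. Sci.* 7 (1978), 169–183.

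[7] J. Karhumäki, J. Maňuch, W. Plandowski, A defect theorem for bi-infinite words, *Theoret. Comput. Sci.* 292 (2003), 237–243.

[8] M. Linna, The decidability of the D0L prefix problem, *Internat. J. Comput. Math.* 6 (1977), 127–142.

[9] B. Mossé, Puissances de mots et reconnaissabilité des points fixes d'une substitution, *Theoret. Comput. Sci.* 99 (1992), 327–334.

[10] B. Mossé, Reconnaissabilité des substitutions et complexité des suites automatiques, *Bull. Soc. Math. France* 124 (1996), 329–346.

[11] J. R. Stallings, Topology of finite graphs, *Invent. Math.* 71 (1983), 551–565.

[12] J. J. Walton, Recognisability for generalised hierarchical pattern spaces of finite local complexity. arXiv:2509.21001.
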